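\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\de}{\partial}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of curvature bounds]{A short proof of the mean curvature bound for the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Franceschini proved that the free boundary in the obstacle problem with a positive $C^{1,\alpha}$ right-hand side has mean curvature universally bounded above. We prove this by two applications of the maximum principle. The main step is the estimate $\Delta\sqrt u\ge -C$, of Aronson--B\'enilan type, and the only result about the obstacle problem that we use is the $C^{1,1}$ bound. From the same estimate we also recover their optimal $(n-1)$-semiconvexity theorem.
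\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}
\subsection{}
Let $n\ge2$, and let $u\in C^{1,1}_{\rm loc}(B_1)$ be a solution of the obstacle problem
\begin{equation}\label{eq:obstacle}
\Delta u=f\chi_{\{u>0\}},\qquad u\ge0\qquad\text{in }B_1\subset\R^n,
\end{equation}
where $f\in C^{1,\alpha}(B_1)$ and $f\ge\mu>0$. By Caffarelli's theory \cite{C77,C98}, the free boundary $\de\{u>0\}$ is a regular hypersurface near the points where the contact set has positive density. The estimates given by that theory degenerate near singular points, and one may ask which curvature bounds hold for all solutions at once.

There is no lower bound, because the contact set can have cusps \cite{Sch77b}. In the plane, upper bounds depending on the solution or on additional hypotheses were found by Schaeffer \cite{Sch77a} and by Gustafsson and Sakai \cite{GS03}. When $n\ge3$, an example of Figalli and Serra \cite{FS19} rules out an upper bound on the individual principal curvatures; see \cite[Example 1.1]{CF26}. Confirming a suggestion of Spruck, Colombo and Franceschini showed that their sum is bounded above \cite[Theorem 1.2]{CF26}. Our purpose is to give a short proof of this result.

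\begin{theorem}[Colombo--Franceschini]\label{thm:curvature}
Let $u$ solve \eqref{eq:obstacle} and let $z\in\de\{u>0\}\cap B_{1/2}$. Suppose that $E$ is an open set of class $C^2$, with outer unit normal $\nu_E$, such that $z\in\de E$ and $\{u>0\}\cap B_\rho(z)\subset E$ for some $\rho>0$. Then
\[
H_{\de E}(z):=\divergence\nu_E(z)\le C,
\]
where $C$ depends only on $n$, $\mu$, $\alpha$ and $\|f\|_{C^{1,\alpha}(B_1)}$.
\end{theorem}

Constants with this dependence will be called \emph{universal}. Where $\{u>0\}$ is itself of class $C^2$, the theorem bounds the classical mean curvature of its boundary. We derive it from the following gradient estimate, which we have not found in the literature.

\begin{theorem}\label{thm:gradient}
Let $u$ solve \eqref{eq:obstacle} and vanish at some point of $B_{1/2}$. Then, for a universal $C$,
\begin{equation}\label{eq:gradient}
|\nabla u|^2\le 2fu+Cu^{3/2}\qquad\text{in }B_{3/4}.
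\end{equation}
Equivalently, $\Delta\sqrt{2u}$ is universally bounded below in $\{u>0\}\cap B_{3/4}$.
\end{theorem}

In \cite{CF26} the curvature bound comes from an estimate on $\Delta_{e^\perp}u:=\Delta u-u_{ee}$, namely \cite[Theorem 1.7]{CF26}. We do not need that estimate for Theorem~\ref{thm:curvature}. Since it is of independent interest, we show in the last section that it too follows from \eqref{eq:gradient}.

\begin{theorem}[Colombo--Franceschini]\label{thm:semiconvexity}
Let $u$ solve \eqref{eq:obstacle} with $0\in\de\{u>0\}$. There is a universal $C$ such that, for every $e\in\Sph^{n-1}$,
\[
\Delta_{e^\perp}u(x)\ge -C\dist(x,\de\{u>0\})\qquad\text{for all }x\in\{u>0\}\cap B_{1/2}.
\]
\end{theorem}

On the contact set there is nothing to prove, as $D^2u=0$ almost everywhere there.

\subsection{About the proof of Theorem~\ref{thm:curvature}}
Suppose first that $f\equiv1$. In $\{u>0\}$ the Lipschitz function $w:=\sqrt{2u}$ solves
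\[
w\Delta w+|\nabla w|^2=1 .
\]
A Taylor expansion shows that the boundary value of $Q:=-\Delta w$ on a smooth piece of the free boundary is $\frac23$ of the mean curvature. We therefore look for an upper bound on $Q$. Taking the Laplacian of the equation gives
\begin{equation}\label{eq:model}
LQ=Q^2+2|D^2w|^2,\qquad L:=w\Delta+4\nabla w\cdot\nabla .
\end{equation}
The operator $L$ has bounded coefficients, and an inequality $LQ\ge Q^2$ bounds $Q$ in the interior regardless of the data on a surrounding sphere. The maximum could still occur on the free boundary, about which we know nothing. However,
\[
Q\le C/w\qquad\text{and}\qquad L(w^{-2})=-2w^{-3}<0 .
\]
So subtracting $\eps w^{-2}$ pushes the maximum away from the free boundary, at regular and singular points alike, and only improves the differential inequality.

For general $f$, the term $-\Delta f$ appears in \eqref{eq:model}. We avoid it by mollifying $f$ at the scale $w(x)$. This leaves an error of size $w^{\alpha-1}$, which is absorbed by $L(w^\alpha)\ge\alpha\mu w^{\alpha-1}$. One explicit barrier then turns \eqref{eq:gradient} into the curvature bound.

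For comparison, the proof in \cite{CF26} follows the solution through all the scales at which it looks singular. It uses frequency formulas, epiperimetric inequalities, a frequency gap for the thin obstacle problem, and the regularity theory of the free boundary. None of these is used in the present paper.

\subsection{Related ideas}
Identity \eqref{eq:model} is a stationary form of the computation of Aronson and B\'enilan \cite{AB79} for the pressure equation $p_t=p\Delta p+|\nabla p|^2$ of porous media; see \cite{LNVV09} for local estimates in that setting. The interior bound for $LQ\ge Q^2$ is the argument of Keller and Osserman \cite{K57,O57}. The equation for $w$ belongs to the class of degenerate one-phase problems studied by De Silva and Savin \cite{DS21}.

The closest precedents we know for our strategy concern \emph{global} solutions of other problems, with smooth free boundary. There, a gradient bound in the style of Modica \cite{M85} gives a sign to the mean curvature. This was used for cones of the Bernoulli problem by Caffarelli, Jerison and Kenig \cite{CJK04}, and for the Alt--Phillips problem by Fern\'andez-Real \cite[Section 4]{FR26}. Theorem~\ref{thm:gradient} is a local bound of this kind, with a remainder of the order needed to control curvature. The ideas borrowed for Theorem~\ref{thm:semiconvexity} are credited in Section~\ref{sec:semiconvexity}.

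\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the classical facts that we use. We prove Theorem~\ref{thm:gradient} in Section~\ref{sec:gradient}, first for constant and then for general $f$, and Theorem~\ref{thm:curvature} in Section~\ref{sec:curvature}. A reader interested only in the curvature bound can stop there. Section~\ref{sec:semiconvexity} proves Theorem~\ref{thm:semiconvexity}.

\section{Notation and preliminary results}\label{sec:prelim}
\subsection{Notation}
We may assume $0<\alpha<1$. The letters $C$ and $c$ stand for positive universal constants that can change from line to line. We write $v^\pm:=\max\{\pm v,0\}$ and
\[
\Omega:=\{u>0\},\qquad \Lambda:=\{u=0\},\qquad w:=\sqrt{2u}.
\]
By Schauder theory $u,w\in C^3(\Omega)$, and \eqref{eq:obstacle} becomes
\begin{equation}\label{eq:w}
w\Delta w+|\nabla w|^2=f\qquad\text{in }\Omega .
\end{equation}

\subsection{Two classical facts}
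The first is the optimal regularity estimate, see \cite{C98} and \cite[Chapter 2]{PSU12}: \emph{if $u$ solves \eqref{eq:obstacle} and vanishes at some point of $B_{1/2}$, then}
\begin{equation}\label{eq:C11}
\|u\|_{C^{1,1}(B_{15/16})}\le C .
\end{equation}
The second is Glaeser's inequality: \emph{if $k\ge0$ and $|D^2k|\le M$ in $B_\rho(x)$, and $k(x)\le \frac12M\rho^2$, then}
\begin{equation}\label{eq:glaeser}
|\nabla k(x)|^2\le 2Mk(x).
\end{equation}
When $k(x)>0$ it follows by taking $s=\sqrt{2k(x)/M}$ in $0\le k(x)-s|\nabla k(x)|+\frac12Ms^2$, and when $k(x)=0$ it is obvious. Together, the two facts give
\begin{equation}\label{eq:lip}
w+|\nabla w|\le C\qquad\text{in }D:=\Omega\cap B_{7/8}.
\end{equation}

\section{Proof of the Gradient Estimate}\label{sec:gradient}
In this section $u$ is as in Theorem~\ref{thm:gradient} and $L:=w\Delta+4\nabla w\cdot\nabla$.

\subsection{An identity and a maximum principle}
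\begin{lemma}\label{lem:identity}
Given $g\in C^2(D)$, set
\[
Q:=\frac{|\nabla w|^2-g}{w},\qquad q:=\frac{f-g}{w}.
\]
Then $\Delta w=q-Q$ in $D$, and
\begin{equation}\label{eq:identity}
LQ=Q^2+2|D^2w|^2-qQ+2\nabla w\cdot\nabla q-\Delta g .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is \eqref{eq:w}. Substituting it and $|\nabla w|^2=g+wQ$ into Bochner's formula $\Delta|\nabla w|^2=2|D^2w|^2+2\nabla w\cdot\nabla\Delta w$, we get
\[
\Delta g+w\Delta Q+2\nabla w\cdot\nabla Q+Q(q-Q)=2|D^2w|^2+2\nabla w\cdot\nabla(q-Q),
\]
which is \eqref{eq:identity}.
\end{proof}

\begin{lemma}\label{lem:max}
Suppose that $Q\in C^2(D)$ satisfies, with universal constants,
\begin{equation}\label{eq:subsolution}
Q\le C/w\quad\text{and}\quad LQ\ge\tfrac12Q^2-Cw^{\alpha-1}\qquad\text{in }D.
\end{equation}
Then $Q$ is universally bounded above in $\Omega\cap B_{3/4}$.
\end{lemma}
\begin{proof}
By \eqref{eq:w}, we have $L(w^\beta)=\beta w^{\beta-1}\big(f+(\beta+2)|\nabla w|^2\big)$ for every $\beta\in\R$. In particular,
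\[
L(w^\alpha)\ge\alpha\mu w^{\alpha-1},\qquad L(w^{-2})=-2fw^{-3}<0 .
\]
Fix a universal $A>0$ such that $L(Q+Aw^\alpha)\ge\frac12Q^2$. The function $\psi(x):=\big((7/8)^2-|x|^2\big)^{-2}$ satisfies $|\nabla\psi|+|\Delta\psi|\le C\psi^2$ in $B_{7/8}$. Hence, by \eqref{eq:lip}, there is a universal $K>0$ with $L\psi\le\frac12K\psi^2$ in $D$. For $\eps>0$ consider
\[
\Psi:=Q+Aw^\alpha-\eps w^{-2}-K\psi .
\]
Since $Q\le C/w$, the function $Q-\eps w^{-2}$ is bounded above and tends to $-\infty$ as $w\to0$. Also, $\psi\to+\infty$ at $\de B_{7/8}$. So $\Psi\to-\infty$ at $\de D$, and $\Psi$ attains its maximum in $D$. At a maximum point,
\[
0\ge L\Psi\ge\tfrac12Q^2-\tfrac12K^2\psi^2 .
\]
Thus $Q\le K\psi$ at that point, and so $\max_D\Psi\le A\sup_D w^\alpha\le C$. Letting $\eps\to0$ gives $Q\le C+K\psi$ in $D$.
\end{proof}

\subsection{A constant right-hand side}
If $f$ is constant, take $g=f$ in Lemma~\ref{lem:identity}. Then $q=0$ and $LQ\ge Q^2$, so Lemma~\ref{lem:max} gives $|\nabla w|^2\le f+Cw$ in $\Omega\cap B_{3/4}$. Multiplying by $w^2$ we obtain \eqref{eq:gradient}.

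\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Let $\eta$ be an even mollifier supported in $B_c$, with $c\le1$ so small that $cw\le\frac1{16}$ in $D$. Set $\eta_t:=t^{-n}\eta(\cdot/t)$ and
\[
F(x,t):=(f*\eta_t)(x),\qquad g(x):=F(x,w(x)).
\]
Convolution with $\eta_t$ preserves affine functions, and on $B_{ct}(x)$ the function $f$ is within $Ct^{1+\alpha}$ of its first order Taylor polynomial at $x$. Subtracting this polynomial and differentiating the kernel, we find
\[
|F-f|\le Ct^{1+\alpha},\qquad |\nabla_xF-\nabla f|+|F_t|\le Ct^\alpha,\qquad |D^2_{(x,t)}F|\le Ct^{\alpha-1}.
\]
The chain rule gives
\[
\nabla g=\nabla_xF+F_t\nabla w,\qquad
\Delta g=\Delta_xF+2\nabla_xF_t\cdot\nabla w+F_{tt}|\nabla w|^2+F_t\Delta w .
\]
Here $|\nabla w|\le C$ and $|\Delta w|\le C/w$, by \eqref{eq:lip} and \eqref{eq:w}. In the notation of Lemma~\ref{lem:identity}, it follows that
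\[
|q|\le Cw^\alpha,\qquad |\nabla q|+|\Delta g|\le Cw^{\alpha-1}\qquad\text{in }D.
\]
We insert these bounds in \eqref{eq:identity} and use $qQ\le\frac12Q^2+\frac12q^2$. As $w$, $\nabla w$ and $g$ are bounded, we obtain \eqref{eq:subsolution}. Lemma~\ref{lem:max} now gives
\[
\frac{|\nabla w|^2-f}{w}=-\Delta w=Q-q\le C\qquad\text{in }\Omega\cap B_{3/4}.
\]
Multiplying by $w^3$ proves \eqref{eq:gradient} in $\Omega\cap B_{3/4}$. On $\Lambda$, both sides of \eqref{eq:gradient} vanish.
\end{proof}

\section{Proof of the Curvature Bound}\label{sec:curvature}
\subsection{Normalization}\label{sec:normalization}
Let $u$ be as in Theorem~\ref{thm:gradient} and let $z\in\de\Omega\cap B_{5/8}$. To \emph{normalize at $z$} means to replace $u$ by $16^2u(z+\cdot/16)/f(z)$ and $f$ by $f(z+\cdot/16)/f(z)$. Distances, curvatures and second derivatives change by universally bounded factors. After normalization $0\in\de\Omega$, $f(0)=1$, $f\ge c$, and both $|D^2u|\le C$ and \eqref{eq:gradient} hold in $B_2$. In particular,
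\begin{equation}\label{eq:normalized}
w+|\nabla u|+|f-1|\le C|x|\quad\text{in }B_2,\qquad |\nabla w|\le1+C|x|\quad\text{in }\Omega\cap B_2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:curvature}}
Normalize at $z$, and rotate so that $E=\{x_n>\varphi(x')\}$ near the origin, where $\varphi\in C^2$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Then $H_{\de E}(0)=\Delta\varphi(0)$. Below, $r>0$ is small depending on $E$ and $\rho$, and the constants implicit in $O(r^2)$ may depend on $\varphi$.

Let $x\in\Omega\cap\overline{B_r}$. The vertical segment from $x$ down to $(x',\varphi(x'))$ has length at most $2|x|$, lies in $B_{2|x|}$, and ends at a zero of $w$. Integrating the last bound in \eqref{eq:normalized} along it, from $x$ to the first zero of $w$, we get
\begin{equation}\label{eq:upper}
w(x)\le(1+C|x|)\big(x_n-\varphi(x')\big)\le x_n-\varphi(x')+C_1|x|^2 ,
\end{equation}
with $C_1$ universal. Set $A:=1+\|\nabla f\|_{L^\infty(B_1)}$ and $N:=C_1+A+1$. We claim that
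\[
\Delta\varphi(0)\le(2n+4)N .
\]
Suppose not, so that $\Delta\varphi>(2n+4)N$ in $B_r$ for small $r$. Define
\[
\phi(x):=(1-Ar)x_n-\varphi(x')+N|x|^2-r^2,\qquad V:=\tfrac12(\phi^+)^2\in C^{1,1}(\overline{B_r}).
\]
By \eqref{eq:upper} and the choice of $N$, we have $\phi\ge w$ on $\Omega\cap\de B_r$. Hence $V\ge u$ on $\de B_r$. In $B_r$,
\[
\phi=x_n+O(r^2),\qquad|\nabla\phi|^2=1-2Ar+4Nx_n+O(r^2),\qquad\Delta\phi=2nN-\Delta\varphi .
\]
Therefore, in $B_r\cap\{\phi>0\}$ and for small $r$,
\[
\begin{split}
\Delta V=|\nabla\phi|^2+\phi\Delta\phi
&=1-2Ar+\big((2n+4)N-\Delta\varphi\big)\phi+O(r^2)\\
&\le1-Ar\le f .
\end{split}
\]
On $\{\phi\le0\}$ we have $\Delta V=0$ almost everywhere. So $u-V$ is subharmonic in the open set $\{u>V\}\cap B_r\subset\Omega$, and the maximum principle gives $u\le V$ in $B_r$. But $\phi(0)<0$, so $u$ vanishes near the origin. This contradicts $0\in\de\Omega$.\qed

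\section{Proof of the Semiconvexity Estimate}\label{sec:semiconvexity}
Throughout this section $u$ is normalized as in Section~\ref{sec:normalization}, and $e\in\Sph^{n-1}$ is fixed. Our goal is the bound $u_{ee}-f\le C|x|$ in $\Omega\cap B_1$.

As in \cite{CF26}, we remove the right-hand side with a corrector. Let $\Delta\Phi=f$ in $B_2$ with $\Phi=0$ on $\de B_2$, so that $\|\Phi\|_{C^{3,\alpha}(B_1)}\le C$, and let $\ell$ be the first order Taylor polynomial of $\Phi_{ee}-f$ at the origin. The function $U:=(u-\Phi)_{ee}+\ell$ is harmonic and universally bounded in $\Omega\cap B_1$, and
\begin{equation}\label{eq:U}
|U-(u_{ee}-f)|\le C_\circ|x|^{1+\alpha}\qquad\text{in }\Omega\cap B_1,
\end{equation}
for a universal $C_\circ$. We also set
\[
G:=2u-u_e^2,\qquad Y:=\{y\in\Omega\cap B_{1/4}\,:\,u_e(y)=0,\ u_{ee}(y)\ge f(y)\}.
\]
In $\Omega$ we have $\Delta G=2f-2|\nabla u_e|^2-2u_ef_e$ and $|\nabla u_e|^2\ge2u_{ee}-1$. Thus \eqref{eq:normalized} and \eqref{eq:U} give
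\begin{equation}\label{eq:G}
G\ge-C|x|^3\quad\text{in }B_1,\qquad \Delta G\le-4U+C|x|\quad\text{in }\Omega\cap B_1 .
\end{equation}
In the balls that meet $Y$, we will show that $G$ has cubic size and use it as a barrier for $U$. In the balls that miss $Y$, the barrier will be built from $|u_e|$.

\subsection{Two barriers}
We start with the boundary values. The next lemma is contained in Caffarelli's semiconvexity estimate \cite{C77}, but \eqref{eq:gradient} gives a quick proof.

\begin{lemma}\label{lem:boundary}
If $z\in\de\Omega\cap B_1$, then $\limsup_{\Omega\ni x\to z}u_{ee}(x)\le f(z)$. Consequently $\limsup_{\Omega\ni x\to z}U(x)\le C_\circ|z|^{1+\alpha}$.
\end{lemma}
\begin{proof}
Suppose that the first upper limit is $\lambda>f(z)$, and that it is reached along $x_j\to z$. Let $d_j:=\dist(x_j,\Lambda)$. A subsequence of $d_j^{-2}u(x_j+d_j\cdot)$ converges in $C^2_{\rm loc}(B_1)$ to a function $v$ with $\Delta v=f(z)$ and $0\le v\le C|x-\xi|^2$ for some $\xi\in\de B_1$. The harmonic function $v_{ee}$ attains its maximum $\lambda$ at the origin, so $v_{ee}\equiv\lambda$. The function $G_\infty:=2f(z)v-v_e^2$ is nonnegative by \eqref{eq:gradient}, and $\Delta G_\infty\le2f(z)^2-2\lambda^2<0$. Hence $G_\infty$ lies above a positive multiple of $1-|x|^2$. This contradicts $G_\infty\le C|x-\xi|^2$.
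\end{proof}

\begin{lemma}\label{lem:large}
For $0<r\le1$ we have
\[
\sup_{\Omega\cap B_{r/2}}U\le Cr+\frac{C}{r^2}\fint_{B_r}|G| .
\]
\end{lemma}
\begin{proof}
Let $\psi:=r+r^{-2}|x|^3\ge|x|$ and $\Psi:=U-3nr^{-2}G-2K\psi$, with $K$ large and universal. By \eqref{eq:G}, $\Psi\le U-K\psi$. So $\limsup\Psi\le0$ at $\de(\Omega\cap B_1)$, by Lemma~\ref{lem:boundary} and the boundedness of $U$. Where $\Psi>0$ we have $U>K|x|$, and \eqref{eq:G} gives
\[
r^2\Delta\Psi\ge3n(4K-C)|x|-6(n+1)K|x|\ge0,
\]
since $n\ge2$. Therefore $\Psi\le0$, and in particular $U\le3nr^{-2}|G|+4Kr$ in $\Omega\cap B_r$. By Lemma~\ref{lem:boundary}, the function $(U-C_\circ r)^+$, extended by zero to $\Lambda$, is continuous and subharmonic in $B_r$. The mean value inequality concludes the proof.
\end{proof}

The second barrier is a variant of those in \cite[Lemma 11]{C98} and \cite[Appendix B]{CF26}. The use of powers of order $1+\alpha$ comes from the latter.

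\begin{lemma}\label{lem:small}
There is a universal $t_\circ\in(0,\frac14]$ with the following property. If $0<t\le t_\circ$, $Y\cap B_t=\emptyset$, and $U\le Kt$ in $\Omega\cap B_t$ for some $K\ge C_\circ$, then $U\le CK|x|$ in $\Omega\cap B_t$.
\end{lemma}
\begin{proof}
Let $v:=c|u_e|$, with $c$ so small that $v\le|x|$. In $\Omega\cap B_t$ consider
\[
\Psi:=K^{-1}U-t^{-\alpha}|x|^{1+\alpha}-N\big(v-t^{-\alpha}v^{1+\alpha}\big),
\]
with $N>0$ to be chosen. The last bracket is nonnegative. Hence $\limsup\Psi\le0$ at $\de(\Omega\cap B_t)$, by Lemma~\ref{lem:boundary} and the hypothesis on $U$.

Where $\Psi>0$ we have $u_{ee}>f$ by \eqref{eq:U}, and so $u_e\neq0$, because $Y\cap B_t=\emptyset$. On this set $v$ is therefore of class $C^2$, with $|\nabla v|\ge c$ and $|\Delta v|\le C$. Using $v\le|x|\le t$, we obtain there
\[
t^\alpha\Delta\Psi\ge-C|x|^{\alpha-1}+N\big(cv^{\alpha-1}-Ct^\alpha\big)\ge\big(N(c-Ct)-C\big)|x|^{\alpha-1}.
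\]
This is nonnegative if $t_\circ$ is small and $N$ is large, both universally. Thus $\Psi\le0$, and $U\le K(1+N)|x|$.
\end{proof}

\subsection{Cubic decay at the points of \texorpdfstring{$Y$}{Y}}
We use the Friedland--Hayman inequality \cite{FH76} (see also \cite[Chapter 2]{PSU12}) in the following form: \emph{for every Lipschitz function $v$ on $\Sph^{n-1}$ there are $\gamma_\pm\ge0$ such that}
\begin{equation}\label{eq:FH}
\gamma_++\gamma_-=2,\qquad\int_{\Sph^{n-1}}|\nabla_\theta v^\pm|^2\ge\gamma_\pm(\gamma_\pm+n-2)\int_{\Sph^{n-1}}(v^\pm)^2 .
\end{equation}
The next proof is the Alt--Caffarelli--Friedman computation \cite{ACF84}, repeated in order to track the error caused by $f$. Its application to directional derivatives follows \cite{C98,Sha03}. We write $\sigma$ for the area of $\Sph^{n-1}$.

\begin{lemma}\label{lem:ACF}
If $y\in Y$ and $0<r\le\frac12$, then
\[
\fint_{\de B_r(y)}u_e^2\ge\frac{f(y)^2}{n}\,r^2-Cr^3 .
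\]
\end{lemma}
\begin{proof}
The function $v:=u_e(y+\cdot)$ satisfies $v(0)=0$, $|\nabla v|\le C$, and $|\Delta v|\le C$ in $\{v\ne0\}$. It follows that $\big|\Delta(v^\pm)^2-2|\nabla v^\pm|^2\big|\le C|x|$ in the sense of distributions. Set
\[
\begin{gathered}
I_\pm(r):=\int_{B_r}|\nabla v^\pm|^2|x|^{2-n},\\
T_\pm(r):=r^{1-n}\int_{\de B_r}\Big(v^\pm\,x\cdot\nabla v^\pm+\frac{n-2}2(v^\pm)^2\Big).
\end{gathered}
\]
Then $I_\pm\le Cr^2$, and Green's formula gives $|I_\pm-T_\pm|\le Cr^3$ for almost every $r$. Applying \eqref{eq:FH} to $v(r\cdot)$, we get
\[
rI_\pm'\ge r^{1-n}\int_{\de B_r}\Big((x\cdot\nabla v^\pm)^2+\gamma_\pm(\gamma_\pm+n-2)(v^\pm)^2\Big)\ge2\gamma_\pm T_\pm .
\]
Hence $r(I_+I_-)'\ge4I_+I_--Cr^5$, that is, $(r^{-4}I_+I_-)'\ge-C$. Since $v$ is $C^1$ near the origin,
\[
\lim_{r\to0}r^{-2}I_\pm(r)=\tfrac\sigma4|\nabla v(0)|^2\ge\tfrac\sigma4f(y)^2\ge c .
\]
Therefore $I_++I_-\ge2\sqrt{I_+I_-}\ge\frac\sigma2f(y)^2r^2-Cr^3$. Finally, $h(r):=\fint_{\de B_r}v^2$ satisfies
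\[
(r^{n-2}h)'=\tfrac2\sigma r^{n-3}(T_++T_-)\ge f(y)^2r^{n-1}-Cr^n,
\]
and it remains to integrate.
\end{proof}

\begin{lemma}\label{lem:cubic}
If $y\in Y$ and $|y|\le r\le\frac12$, then $\fint_{B_r(y)}|G|\le Cr^3$.
\end{lemma}
\begin{proof}
Set $a:=u(y)>0$ and $m(r):=\frac1\sigma\int_0^rs^{1-n}|\Lambda\cap B_s(y)|\,ds$.

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:step1}
\fint_{B_r(y)}|G|+m(r)\le C(a+r^3)\qquad\text{for }|y|\le r\le\tfrac12 .
\end{equation}
In $B_r(y)$ we have $\Delta u\le1-\chi_\Lambda+Cr$. So, for $0<s\le r$,
\[
\fint_{\de B_s(y)}u\le a+\frac{s^2}{2n}-m(s)+Cr^3 .
\]
We combine this with Lemma~\ref{lem:ACF} and $f(y)^2\ge1-Cr$. The quadratic terms cancel, leaving
\[
\fint_{\de B_s(y)}G+2m(s)\le2a+Cr^3 .
\]
Since $G\ge-Cr^3$ in $B_r(y)$ by \eqref{eq:G}, this implies \eqref{eq:step1}.

\medskip\noindent\textbf{Step 2.} It remains to prove that $a\le C|y|^3$. Let $\delta>0$ be a small universal number, to be fixed at the end; the constants below do not depend on it. Set $R:=\delta^{-1}\exp(1/\delta)|y|$. If $\delta a\le R^3$ we are done, so we assume $R^3<\delta a$ and seek a contradiction.

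For small $\delta$ we have $R\le\frac12$, and \eqref{eq:step1} gives $m(R)\le Ca$. The interval $[|y|/\delta,R]$ has length $1/\delta$ with respect to $ds/s$, so it contains a radius $r$ with $r^{2-n}|\Lambda\cap B_r(y)|\le C\delta a$. We rescale by setting
\[
\hat u:=r^{-2}u(y+r\cdot),\qquad\hat f:=f(y+r\cdot),\qquad\hat G:=2\hat u-\hat u_e^2,\qquad b:=a/r^2 .
\]
Then $\|\hat u\|_{C^{1,1}(B_1)}\le C$, $\hat u(0)=b$, $\hat u_e(0)=0$, and $\hat u$ vanishes at the point $\xi:=-y/r$, with $|\xi|\le\delta$. Moreover $r\le\delta b$, so in $B_1$ we have
\begin{equation}\label{eq:rescaled}
\|\hat G\|_{L^1}\le Cb,\qquad\hat G\ge-C\delta b,\qquad|\{\hat u=0\}|+\osc\hat f\le C\delta b .
\end{equation}

Let $P$ solve $\Delta P=\sup_{B_1}\hat f$ in $B_1$ with $P=\hat u$ on $\de B_1$, and let $k:=\hat u-P$. Then
\begin{equation}\label{eq:k}
0\le-\Delta k\le C\chi_{\{\hat u=0\}}+C\delta b .
\end{equation}
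Hence $k\ge0$ and $\|k\|_{W^{1,1}(B_1)}\le C\|\Delta k\|_{L^1(B_1)}\le C\delta b$. Since $\|P\|_{C^2(B_{1/2})}\le C$, the function $G_P:=2P-P_e^2$ satisfies
\begin{equation}\label{eq:close}
\|G_P-\hat G\|_{L^1(B_{1/2})}\le C\delta b,\qquad\|G_P\|_{L^1(B_{1/2})}\le Cb .
\end{equation}
As $P_e$ is harmonic, $\Delta^2G_P=-4|D^2P_e|^2$. Testing this identity with a cutoff function gives $\int_{B_{1/3}}|D^2P_e|^2\le Cb$. The integrand is subharmonic, so $|\Delta^2G_P|\le Cb$ in $B_{1/4}$. By \eqref{eq:close} and interior estimates for $\Delta^2$,
\begin{equation}\label{eq:GP}
|\nabla G_P|\le Cb\qquad\text{in }B_{1/5}.
\end{equation}

\medskip\noindent\textbf{Step 3.} We contradict \eqref{eq:GP} by comparing $G_P(0)$ and $G_P(\xi)$. Let $\theta:=\delta^{1/(n+1)}$. For $x\in B_{1/6}$, \eqref{eq:rescaled}, \eqref{eq:close} and \eqref{eq:GP} give
\[
2P(x)\ge G_P(x)\ge\fint_{B_\theta(x)}G_P-C\theta b\ge-C\delta\theta^{-n}b-C\theta b\ge-2C_2\theta b ,
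\]
with $C_2$ universal. Thus $k=-P\le C_2\theta b$ on $\{\hat u=0\}\cap B_{1/6}$, and \eqref{eq:k} shows that $\Delta(k-C_2\theta b)^+\ge-C\delta b$ in $B_{1/6}$. The mean value inequality and the $L^1$ bound on $k$ yield $k(0)\le C\theta b$. Then $k_e(0)^2\le C\theta b$ as well, by \eqref{eq:glaeser} in $B_{1/2}$. Recalling that $\hat u_e(0)=0$, we find
\[
G_P(0)=2b-2k(0)-k_e(0)^2\ge(2-C\theta)b,\qquad G_P(\xi)\le2P(\xi)=-2k(\xi)\le0 .
\]
On the other hand, $G_P(0)-G_P(\xi)\le C\delta b$ by \eqref{eq:GP}. This is impossible when $\delta$ is universally small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:semiconvexity}}
Let $u$ be normalized and set $t:=\min\{t_\circ,\dist(0,Y)\}$, with $t=t_\circ$ if $Y$ is empty. We claim that, for a universal $K\ge C_\circ$,
\begin{equation}\label{eq:final}
U\le Ks\quad\text{in }\Omega\cap B_s,\qquad\text{for all }s\in(0,1]\text{ with }s\ge t .
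\end{equation}
If $s\ge\min\{t_\circ,\frac18\}$, this holds because $U$ is bounded. Otherwise there is $y\in Y$ with $|y|<2s$. Then $B_{2s}\subset B_{4s}(y)$, so Lemma~\ref{lem:cubic} gives $\fint_{B_{2s}}|G|\le Cs^3$, and \eqref{eq:final} follows from Lemma~\ref{lem:large}.

By \eqref{eq:final} we have $U(x)\le K|x|$ when $t\le|x|<1$. If $t>0$, then \eqref{eq:final} with $s=t$ and Lemma~\ref{lem:small} give $U(x)\le C|x|$ when $|x|<t$. In view of \eqref{eq:U},
\[
\Delta_{e^\perp}u=f-u_{ee}\ge-C|x|\qquad\text{in }\Omega\cap B_1 .
\]

Finally, let $u$ be the original solution and let $x\in\Omega\cap B_{1/2}$. If $\dist(x,\de\Omega)\ge\frac1{16}$, the theorem follows from \eqref{eq:C11}. If not, we normalize at a free boundary point closest to $x$ and apply the last inequality.\qed

\end{document}
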